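\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Li}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Analytic approximation of every order\\ for mappings and submanifolds in Hilbert space}
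\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Whitney proved that a $\C^k$ mapping on Euclidean space can be approximated by analytic mappings, together with its first $k$ derivatives and with any variable precision. On the separable Hilbert space, the general result available for $k\geq2$ is a 1971 theorem of Moulis, which requires $2k-1$ derivatives and produces $\C^\infty$ approximations. We prove that analytic approximation of order $k$ is possible, for every $k$ and every Banach target, as soon as the $k$th derivative is locally H\"older or satisfies a logarithmic Dini condition. For $\C^\infty$ mappings, Whitney's theorem holds unchanged. Closed submanifolds of the same regularity, of any dimension and codimension, are carried onto analytic ones by diffeomorphisms $\C^k$-close to the identity. In particular, a set whose squared distance function is $\C^k$ near the set is $\C^{k-1}$-close to one whose squared distance function is analytic near it, and the order $k-1$ is optimal. We also show that convexity cannot be preserved, answering a question of Azagra and Mudarra.
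\end{abstract}

\section{Introduction}\label{sec:intro}

In Euclidean space, the regularity of a closed set $M$ can be read from its squared distance function $d_M^2$. The analytic case goes back to Nash \cite{Nash}. For $k\geq2$, Poly and Raby \cite{PR} proved that $d_M^2$ is $\C^k$ near a point of $M$ exactly when $M$ is a $\C^k$-submanifold there. These regularity classes are tied together by two theorems of Whitney. The first \cite{W34} says that, given a $\C^k$ mapping $f$ on an open set $U$ and a continuous function $\eps:U\to(0,\infty)$, there is an analytic mapping $g$ with
\begin{equation}\label{eq:fine}
\|D^jf(x)-D^jg(x)\|<\eps(x),\qquad x\in U,\quad 0\leq j\leq k.
\end{equation}
The second \cite{W36} says that a $\C^k$-submanifold can be made analytic by a perturbation that is small in the same sense. Thus the sets considered by Nash are dense among those considered by Poly and Raby.

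In Hilbert spaces, the first half of this picture is now understood. Continuing \cite{ST}, Salas \cite{Salas} showed that $d_M^2$ is $\C^k$ precisely when $M$ is a \emph{weakly} $\C^k$-submanifold. Such a set has a graph representation with Lipschitz $(k-1)$th derivative, but need not be a $\C^k$-submanifold.

The second half has been harder to reach. On the separable Hilbert space, Kurzweil \cite{Kurzweil} obtained uniform analytic approximation of continuous mappings in 1954. In 1971, Moulis \cite{Moulis} obtained \eqref{eq:fine} with $g$ of class $\C^\infty$, provided that $f$ is of class $\C^{2k-1}$. For $k=1$ nothing is lost, and this case has since been extended to many Banach spaces; see \cite[Chapter~7]{HJ}. Analytic approximation of the first derivative was initiated by Azagra, Fry and Keener \cite{AFK}, and orders zero and one are the subject of the recent work of Wang \cite{Wang}. For $k\geq2$, we know of no published improvement on the exponent $2k-1$ for general mappings, and of no analytic version even for $f\in\C^\infty$. One reason is that nothing replaces convolution at these orders: by results of Nemirovskii and Semenov \cite{NS} and Wells \cite{Wells}, no regularization in Hilbert space can provide uniform bounds on third derivatives.

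Here we remove the loss of derivatives and obtain analytic approximations at every order. We prove that \eqref{eq:fine} can be achieved with $g$ analytic, for any Banach target, whenever $D^kf$ has locally a modulus of continuity $\omega$ with
\begin{equation}\label{eq:dini}
\int_0^1\omega(t)\,|\log t|^{k-1}\,\frac{dt}{t}<\infty
\end{equation}
(Theorem~\ref{thm:main}). Every H\"older modulus qualifies. For $\C^\infty$ mappings we recover Whitney's full statement, in which the order of approximation grows as $\eps$ decreases. We then deduce the corresponding theorem for submanifolds (Theorem~\ref{thm:manifold}), and find the exact order to which sets with $\C^k$ squared distance can be approximated by sets with analytic squared distance (Corollary~\ref{cor:distance}). We fall short of the finite-dimensional statement in one respect: for finite $k$, we do not treat mappings whose $k$th derivative is merely continuous. Separability is assumed throughout.

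The proof starts from a construction of Moulis, which splits a point into a finite-dimensional head and a small tail. The new step is to cut the tail into dyadic pieces and to replace each derivative in the Taylor expansion at the head by a sum of finite differences along these pieces. No derivative is lost in this way. The resulting mapping is not smoother than $f$, but an induction on the degree shows that it can be approximated by mappings that depend in an explicit way on finitely many coordinates and on the norm. Whitney's own argument then makes these analytic.

Section~\ref{sec:prelim} fixes the notation and the classes of mappings involved. Section~\ref{sec:moulis} recalls the construction of Moulis, and Section~\ref{sec:differences} develops the expansion by finite differences. The approximation theorems for mappings and for submanifolds are proved in Sections~\ref{sec:mappings} and~\ref{sec:manifolds}. Section~\ref{sec:convex} gives the convex counterexample, and Section~\ref{sec:conclusions} compares the results with the earlier ones.

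\section{Preliminaries}\label{sec:prelim}

We fix a separable infinite-dimensional real Hilbert space $\Hi$ with orthonormal basis $(e_i)_{i\geq1}$, a real Banach space $Y$, and an integer $k\geq1$. We write $x_i=\langle x,e_i\rangle$, $\Hi_n=\operatorname{span}\{e_1,\dots,e_n\}$, and $\pi_Z$ for the orthogonal projection onto a closed subspace $Z$. The space of bounded $j$-linear mappings from $\Hi^j$ to $Y$ is $\Li^j(\Hi;Y)$, and $Ax^j$ stands for $A(x,\dots,x)$. Derivatives are in the Fr\'echet sense and polynomials are continuous. A mapping is \emph{analytic} if it is locally the restriction of a holomorphic mapping between the complexified spaces. A \emph{gauge} is a continuous function with values in $(0,\infty)$. We put
\[
|f|_k(x)=\max_{0\leq j\leq k}\|D^jf(x)\|,\qquad \|f\|_{k,V}=\sup_{x\in V}|f|_k(x).
\]

\begin{definition}
A $\C^k$ mapping $f$ is \emph{of class $\C^{k,*}$} if every point of its domain has a neighborhood $V$ such that \eqref{eq:dini} holds for
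\[
\omega(t)=\sup\{\|D^kf(u)-D^kf(v)\|:u,v\in V,\ \|u-v\|\leq t\}.
\]
\end{definition}

This class contains the mappings with locally H\"older $k$th derivative. It is stable under locally finite sums, under multiplication by real $\C^\infty$ functions, and under composition with continuous affine mappings.

A set $M\subset\Hi$ is a \emph{submanifold} of a given class if, near each $a\in M$, it coincides with $\{a+z+\theta(z)\}$, where $z$ ranges over a neighborhood of $0$ in a closed subspace $Z$, and $\theta$ is a mapping of that class into $Z^\perp$ with $\theta(0)=0$ and $D\theta(0)=0$. The following result will be used only in Corollary~\ref{cor:distance}.

\begin{theorem}[{\cite[Theorem~5.3, Corollary~5.2 and Proposition~4.2]{Salas}}]\label{thm:salas}
Let $k\geq2$ and let $M\subset\Hi$ be closed. Then $d_M^2$ is $\C^k$ near $M$ if and only if the graph representations $\theta$ exist and are weakly $\C^k$, that is, $\langle\theta(\cdot),w\rangle$ is $\C^k$ for every $w$. In that case $D^{k-1}\theta$ is locally Lipschitz. There is a closed curve with this property that is not a $\C^k$-submanifold.
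\end{theorem}

We now introduce the mappings that serve as an intermediate step towards analytic ones. Let
\[
\lambda_n:\Hi\to\Hi_n\times\R,\qquad \lambda_n(x)=(\pi_{\Hi_n}x,\|x\|^2).
\]

\begin{definition}
A mapping $g:\Hi\to Y$ is \emph{elementary} if it is a finite sum
\begin{equation}\label{eq:elementary}
g(x)=\sum_{j\geq0}A_j(\lambda_n(x))\,x^j,\qquad A_j\in\C^\infty\bigl(\Hi_n\times\R,\Li^j(\Hi;Y)\bigr).
\end{equation}
For $U\subset\Hi$ open, $\E(U)$ is the space of mappings $U\to Y$ that coincide near each point with an elementary one. We denote by $\A^k(U)$ the set of $f\in\C^k(U,Y)$ such that every point of $U$ has an open neighborhood $V\subset U$ with
\[
\inf\{\|f-g\|_{k,V}:g\in\E(V)\}=0 .
\]
\end{definition}

The index $n$ in \eqref{eq:elementary} can always be increased. Hence elementary mappings form a vector space, stable under multiplication by real functions of the form $A\circ\lambda_n$ with $A$ smooth. Each of their derivatives is bounded on bounded sets. The set $\A^k(U)$ is a vector space, and membership in it is a local property.

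We use the standard partitions of unity of \cite{BF}. Given a cover of $U$ by open subsets, separability provides balls
\begin{equation}\label{eq:balls}
B(a_m,\rho_m),\quad m\geq1,\qquad a_m\in\textstyle\bigcup_n\Hi_n,
\end{equation}
that cover $U$ and such that each $B(a_m,3\rho_m)$ lies in a member $V_m$ of the cover. Let $b_m:\Hi\to[0,1]$ be a smooth function of $\|x-a_m\|^2$, equal to $1$ on $B(a_m,\rho_m)$ and to $0$ outside $B(a_m,2\rho_m)$. The functions $\phi_m=b_m\prod_{i<m}(1-b_i)$ form a locally finite partition of unity on $U$. Each of them has the form $A\circ\lambda_n$, is supported in $V_m$, and has bounded derivatives of every order.

\begin{lemma}\label{lem:patch}
Let $U\subset\Hi$ be open and let $\eps$ be a gauge on $U$.
\begin{enumerate}
\item If $f\in\A^k(U)$, there is $g\in\E(U)$ with $|f-g|_k<\eps$.
\item If $f\in\A^k(U)$ for every $k$, there is $g\in\E(U)$ with $\|D^j(f-g)(x)\|<\eps(x)$ whenever $j\leq1/\eps(x)$.
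\item If $f\in\C^k(U,Y)$, $f_n\in\A^k(U)$ and $\|f-f_n\|_{k,U}\to0$, then $f\in\A^k(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), cover $U$ by neighborhoods as in the definition of $\A^k(U)$, on each of which $\eps$ has a positive infimum. Take the associated partition of unity and put $\eps_m=\inf_{V_m}\eps$. Choose $g_m\in\E(V_m)$ with $\|\phi_m(f-g_m)\|_{k,U}\leq2^{-m-1}\eps_m$. Then $g=\sum_m\phi_mg_m$ belongs to $\E(U)$ and $|f-g|_k\leq\eps/2$.

By (i) with constant gauges, the neighborhood in the definition of $\A^k(U)$ can always be taken to be $U$. This gives (iii). It also allows us to repeat the construction above with an order $k_m\geq1/\eps_m$ for the $m$th term, which gives (ii).
\end{proof}

\section{The truncations of Moulis}\label{sec:moulis}

We call a mapping $p:V\to\Hi$ \emph{tame} if, near each point of the open set $V$, it has the form $A\circ\lambda_n$ for some $n$ and some $A\in\C^\infty(\Hi_n\times\R,\Hi_n)$. Tame mappings form a vector space.

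Fix $\chi\in\C^\infty(\R,[0,1])$ with $\chi=0$ on $(-\infty,1/4]$ and $\chi=1$ on $[1,\infty)$. Let $t_i(x)=\sum_{j\geq i}x_j^2$ and, for $r>0$,
\[
\Psi_r(x)=\sum_{i\geq1}\chi\bigl(t_i(x)/r^2\bigr)\,x_ie_i .
\]
This type of mapping is due to Moulis \cite{Moulis}. We include the proof of the properties we need.

\begin{proposition}\label{prop:moulis}
The mapping $\Psi_r$ is tame, and for every $m\geq0$ there is a constant $C_m$, independent of $r$, such that
\[
\|D^m(\id-\Psi_r)(x)\|\leq C_m\,r^{1-m},\qquad x\in\Hi .
\]
\end{proposition}

\begin{proof}
If $t_{n+1}(x)<r^2/4$, the terms with $i>n$ vanish near $x$. For $i\leq n$, the function $t_i(x)=\|x\|^2-\sum_{j<i}x_j^2$ is a polynomial in $\lambda_n(x)$. Hence $\Psi_r$ is tame.

Since $\Psi_r(x)=r\Psi_1(x/r)$, it suffices to prove the estimate for $r=1$. The $i$th coordinate of $x-\Psi_1(x)$ is $\alpha_i(x)x_i$, where $\alpha_i=1-\chi\circ t_i$. The function $\alpha_i$ and all its derivatives vanish where $t_i\geq1$. Each derivative is bounded independently of $i$, because $\|Dt_i\|\leq2$ and $\|D^2t_i\|\leq2$ where $t_i\leq1$. The $i$th coordinate of $D^m(\id-\Psi_1)(x)(h_1,\dots,h_m)$ is
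\[
D^m\alpha_i(x)(h_1,\dots,h_m)\,x_i+\sum_{q=1}^mD^{m-1}\alpha_i(x)\bigl((h_\nu)_{\nu\neq q}\bigr)\,\langle h_q,e_i\rangle .
\]
The indices with $t_i(x)<1$ form a final segment, over which $\sum x_i^2<1$. The estimate follows by taking the $\ell^2$ norm in $i$.
\end{proof}

Near each point, $f\circ\Psi_r$ involves only a finite-dimensional restriction of $f$, so it can be smoothed by convolution. However, it does not approximate the derivatives of $f$. The natural correction is the Taylor polynomial
\begin{equation}\label{eq:taylor}
\sum_{j=0}^k\frac1{j!}D^jf(\Psi_r(x))\,(x-\Psi_r(x))^j .
\end{equation}
Differentiating this expression $k$ times requires about $2k$ derivatives of $f$. The next section replaces it by one that requires only $k$.

\section{Taylor expansions by finite differences}\label{sec:differences}

For $F\in\C^k(\Hi,Y)$ and $0<\rho\leq1$, put
\[
\omega_F(t)=\sup_{\|u-v\|\leq t}\|D^kF(u)-D^kF(v)\|,\qquad
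\Omega_F(\rho)=\sum_{l\geq0}(l+1)^{k-1}\omega_F(2^{-l}\rho).
\]
Let $\D^k$ be the space of those $F$ with $\|F\|_{k,\Hi}<\infty$ and $\Omega_F(1)<\infty$. For bounded $D^kF$, the last condition is equivalent to \eqref{eq:dini} for $\omega_F$. We have $\omega_F(Kt)\leq(K+1)\omega_F(t)$ for $K>0$. If $F\in\D^k$, then $\Omega_F(\rho)\to0$ as $\rho\to0$, by dominated convergence.

We begin with an estimate at a single scale. Note that it imposes no bound on $p$ itself.

\begin{lemma}\label{lem:cancel}
Let $F\in\D^k$, $0<\rho\leq1$ and $K\geq1$. Let $p,w_1,\dots,w_M:V\to\Hi$ be $\C^\infty$ mappings on an open set $V$ with
\[
\|D^ip\|\leq K\rho^{1-i}\quad(1\leq i\leq k),\qquad \|D^iw_m\|\leq K\rho^{1-i}\quad(0\leq i\leq k).
\]
Let $\gamma_1,\dots,\gamma_M\in\R$ be such that $\sum_m\gamma_mP\circ(p+w_m)=0$ on $V$ for every polynomial $P:\Hi\to Y$ of degree at most $k$. Then
\[
\Bigl\|\sum_m\gamma_mF\circ(p+w_m)\Bigr\|_{k,V}\leq C\,\omega_F(\rho)\sum_m|\gamma_m|,
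\]
where $C$ depends only on $k$ and $K$.
\end{lemma}

\begin{proof}
Fix $x\in V$, and let $P$ be the Taylor polynomial of degree $k$ of $F$ at $p(x)$. The sum does not change if $F$ is replaced by $F-P$. With $q=p+w_m$, Taylor's formula gives
\[
\|D^b(F-P)(q(x))\|\leq(K\rho)^{k-b}\,\omega_F(K\rho),\qquad 0\leq b\leq k.
\]
For $1\leq i\leq k$, the chain rule writes $D^i((F-P)\circ q)(x)$ as a sum of terms
\[
D^b(F-P)(q(x))\bigl(D^{i_1}q(x),\dots,D^{i_b}q(x)\bigr),\qquad i_\nu\geq1,\quad i_1+\dots+i_b=i,
\]
whose number depends only on $i$. Each has norm at most $C\rho^{k-b}\omega_F(\rho)\rho^{b-i}\leq C\omega_F(\rho)$.
\end{proof}

Let $c_0,\dots,c_k$ solve the Vandermonde system $\sum_{m=0}^kc_mm^i=\delta_{i1}$, $0\leq i\leq k$. For $w\in\Hi$, define the translation $\tau_w$ and the usual finite difference $\Delta_w$ by
\[
(\tau_wF)(v)=F(v+w),\qquad \Delta_w=\sum_{m=0}^kc_m\tau_{mw}.
\]
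All these operators commute. On polynomials of degree at most $k$, the operator $\Delta_w$ coincides with the directional derivative $\partial_w$.

Fix $r\in(0,1]$. For $l\geq0$, put
\[
r_l=2^{-l}r,\qquad R_l=\id-\Psi_{r_l},\qquad z_l=R_l-R_{l+1}=\Psi_{r_{l+1}}-\Psi_{r_l}.
\]
By Proposition~\ref{prop:moulis}, each $z_l$ is tame and
\begin{equation}\label{eq:pieces}
\|D^iR_l\|+\|D^iz_l\|\leq C\,r_l^{1-i},\qquad 0\leq i\leq k,
\end{equation}
with $C$ depending only on $k$. For $0\leq L\leq N$ and $x\in\Hi$, our substitute for the derivative $\partial_{R_L(x)}$ is the operator
\[
T_{L,N}(x)=\sum_{l=L}^{N-1}\Delta_{z_l(x)}+\Delta_{R_N(x)}.
\]
Given $p:V\to\Hi$ and $0\leq j\leq k$, we set
\[
G^j_{L,N}[F,p](x)=\bigl(T_{L,N}(x)^jF\bigr)(p(x)),\qquad x\in V.
\]
Here $x$ is held fixed while the operator acts on $F$.

\begin{lemma}\label{lem:limit}
Let $F\in\D^k$, $0\leq j\leq k$ and $L\geq0$. Let $p\in\C^\infty(V,\Hi)$ satisfy $\|D^ip\|\leq Kr_L^{1-i}$ for $1\leq i\leq k$. Then the pointwise limit
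\[
G^j_L[F,p]=\lim_{N\to\infty}G^j_{L,N}[F,p]
\]
exists, is of class $\C^k$ on $V$, and satisfies
\begin{equation}\label{eq:limit}
\bigl\|G^j_L[F,p]-G^j_{L,L}[F,p]\bigr\|_{k,V}\leq C\,\Omega_F(r_L),
\end{equation}
where $C$ depends only on $k$ and $K$.
\end{lemma}

\begin{proof}
There is nothing to prove if $j=0$. For $j\geq1$ and $N\geq L$, we have, omitting $x$,
\[
T_{L,N+1}^j-T_{L,N}^j=\bigl(\Delta_{z_N}+\Delta_{R_{N+1}}-\Delta_{R_N}\bigr)\sum_{a+b=j-1}T_{L,N+1}^aT_{L,N}^b .
\]
The first factor annihilates the polynomials of degree at most $k$, because $z_N+R_{N+1}=R_N$. By \eqref{eq:pieces}, its translations satisfy the bounds required of the $w_m$ in Lemma~\ref{lem:cancel}, with $\rho=r_N$.

The second factor is a linear combination of translations $\tau_{q(x)}$. Its coefficients do not depend on $x$, and their absolute values add up to at most $C(N-L+1)^{k-1}$. Each $q$ is a sum of $j-1$ terms of the form $mz_l$, $mR_N$ or $mR_{N+1}$, with $0\leq m\leq k$ and $l\leq N$. For $i\geq1$ and $l\leq N$ we have $r_l^{1-i}\leq r_N^{1-i}$. Hence
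\[
\|D^i(p+q)\|\leq K'r_N^{1-i},\qquad 1\leq i\leq k,
\]
with $K'$ depending only on $k$ and $K$. Applying Lemma~\ref{lem:cancel} to each $p+q$, we obtain
\[
\bigl\|G^j_{L,N+1}[F,p]-G^j_{L,N}[F,p]\bigr\|_{k,V}\leq C\,(N-L+1)^{k-1}\omega_F(r_N).
\]
The right-hand sides add up, over $N\geq L$, to $C\,\Omega_F(r_L)$.
\end{proof}

A tame mapping $p$ has bounded derivatives near each point. Since $r_L\leq1$, it satisfies the hypothesis of Lemma~\ref{lem:limit} locally, with $K$ independent of $L$. Thus $G^j_L[F,p]$ is defined and $\C^k$ for every tame $p$, and it depends linearly on $F$.

The next proposition is the main step. The first $L$ pieces of the tail are locally finite-dimensional, so a term involving one of them can be absorbed into $p$ at the cost of one factor. The only term left involves the remaining pieces alone, and it is almost a polynomial in the tail.

\begin{proposition}\label{prop:induction}
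Let $0\leq j\leq k$. For every $F\in\D^k$ and every tame $p:V\to\Hi$, the mapping $G_0^j[F,p]$ belongs to $\A^k(V)$.
\end{proposition}

\begin{proof}
We argue by induction on $j$, assuming the statement for all smaller exponents and for all $F$, $V$ and $p$. The claim is local. We may therefore suppose that $V$ is a ball on which $p=A\circ\lambda_n$ takes values in $\Hi_n$. Then $\|D^ip\|\leq K$ on $V$ for $1\leq i\leq k$ and some $K$.

\paragraph{Step 1: Convolution along $\Hi_n$.} Let $\varrho_\delta$ be a smooth probability density on $\Hi_n$ supported in the ball of radius $\delta$, and put
\[
F_\delta(v)=\int_{\Hi_n}F(v-u)\varrho_\delta(u)\,du,\qquad v\in\Hi .
\]
Then $F_\delta\in\D^k$ and $\omega_{F_\delta}\leq\omega_F$. Moreover, $\|F-F_\delta\|_{k,\Hi}\to0$ as $\delta\to0$, and
\[
\omega_{F-F_\delta}(t)\leq2\min\{\omega_F(t),\omega_F(\delta)\}.
\]
By dominated convergence, $\Omega_{F-F_\delta}(r)\to0$. The mapping $G^j_{0,0}[F-F_\delta,p]$ is a fixed finite linear combination of the mappings $(F-F_\delta)\circ(p+mR_0)$, so its norm $\|\cdot\|_{k,V}$ tends to $0$. By \eqref{eq:limit} and linearity,
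\[
\|G_0^j[F,p]-G_0^j[F_\delta,p]\|_{k,V}\to0 .
\]
In view of Lemma~\ref{lem:patch}(iii), it suffices to treat $\tilde F=F_\delta$ for a fixed $\delta$. From now on, constants may depend on $n$, $K$ and $\delta$, but not on $L$.

\paragraph{Step 2: The small scales.} For $i\leq k$, the mapping $u\mapsto D^i\tilde F(u)$ is $\C^\infty$ from $\Hi_n$ into $\Li^i(\Hi;Y)$. Define
\[
H_L(x)=D^j\tilde F(p(x))\,R_L(x)^j .
\]
Writing $R_L(x)=x-\Psi_{r_L}(x)$ and expanding by multilinearity, we see that $H_L\in\E(V)$. We claim that
\begin{equation}\label{eq:small}
\|G^j_L[\tilde F,p]-H_L\|_{k,V}\longrightarrow0\qquad\text{as }L\to\infty .
\end{equation}
Consider the $\C^k$ mapping
\[
\Theta(u,w)=\tilde F(u+w)-\sum_{i=0}^k\frac1{i!}D^i\tilde F(u)w^i,\qquad (u,w)\in\Hi_n\times\Hi .
\]
A derivative of $\Theta$ of order $a$ in $u$ is the Taylor remainder, at $u$, of the convolution of $F$ with a derivative of order $a$ of $\varrho_\delta$. The $k$th derivative of that convolution has modulus of continuity at most $C\omega_F$. Therefore
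\begin{equation}\label{eq:theta}
\|D_u^aD_w^b\Theta(u,w)\|\leq C\|w\|^{k-b}\omega_F(\|w\|),\qquad a+b\leq k.
\end{equation}
Write $\Delta_w^j=\sum_{m=0}^{jk}\gamma_m\tau_{mw}$. Since $\Delta_w^j=\partial_w^j$ on polynomials of degree at most $k$,
\[
G^j_{L,L}[\tilde F,p](x)=H_L(x)+\sum_{m=0}^{jk}\gamma_m\,\Theta\bigl(p(x),mR_L(x)\bigr).
\]
A derivative of order $i\leq k$ of $\Theta(p,mR_L)$ is a sum of terms in which $D_u^aD_w^b\Theta$ is applied to $a$ derivatives of $p$ and to $b$ derivatives of $mR_L$, the latter of total order at most $i$. By \eqref{eq:pieces} and \eqref{eq:theta}, such a term has norm at most $Cr_L^{k-b}\omega_F(r_L)r_L^{b-i}\leq C\omega_F(r_L)$. Together with \eqref{eq:limit}, this bounds the norm in \eqref{eq:small} by $C\,\Omega_F(r_L)$, and proves the claim.

\paragraph{Step 3: The large scales.} Fix $L$ and put $S=\sum_{l<L}\Delta_{z_l}$. For $N\geq L$ we have $T_{L,N}=T_{0,N}-S$, so
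\[
T_{0,N}^j-T_{L,N}^j=-\sum_{i=1}^j\binom ji(-S)^i\,T_{0,N}^{j-i}.
\]
Each $S^i$ is a finite linear combination, independent of $N$, of translations $\tau_{q(x)}$ with $q$ tame. We apply the identity to $\tilde F$, evaluate at $p(x)$, and let $N\to\infty$. This shows that $G_0^j[\tilde F,p]-G_L^j[\tilde F,p]$ is a finite linear combination of mappings
\[
G_0^{j-i}[\tilde F,p+q],\qquad 1\leq i\leq j,\quad q\text{ tame}.
\]
The combination is empty if $j=0$, and otherwise it belongs to $\A^k(V)$ by the induction hypothesis. Consequently,
\[
\bigl(G_0^j[\tilde F,p]-G_L^j[\tilde F,p]\bigr)+H_L\in\A^k(V).
\]
By \eqref{eq:small}, these mappings converge to $G_0^j[\tilde F,p]$ in the norm $\|\cdot\|_{k,V}$. Lemma~\ref{lem:patch}(iii) completes the induction.
\end{proof}

\begin{proposition}\label{prop:approximable}
Every mapping $f:U\to Y$ of class $\C^{k,*}$ belongs to $\A^k(U)$.
\end{proposition}

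\begin{proof}
Fix $a\in U$. Take a ball $B(a,2\rho)\subset U$ on which $|f|_k$ is bounded and the modulus $\omega$ of $D^kf$ satisfies \eqref{eq:dini}. Let $b$ be a smooth function of $\|x-a\|^2$, equal to $1$ near $a$ and supported in $B(a,\rho)$, and let $F=bf$, extended by zero. The Leibniz rule gives $\omega_F(t)\leq C(\omega(t)+t)$ for $t\leq\rho$, so $F\in\D^k$. By locality, it suffices to show that $F\in\A^k(\Hi)$.

For $r\in(0,1]$, our replacement for \eqref{eq:taylor} is
\[
F^{[r]}=\sum_{j=0}^k\frac1{j!}\,G_0^j[F,\Psi_r].
\]
It belongs to $\A^k(\Hi)$ by Proposition~\ref{prop:induction}. If $P$ is a polynomial of degree at most $k$, Taylor's formula gives
\[
\sum_{j=0}^k\frac1{j!}\bigl(\Delta_{R_0(x)}^jP\bigr)(\Psi_r(x))-P\bigl(\Psi_r(x)+R_0(x)\bigr)=0 .
\]
Since $\Psi_r+R_0=\id$, Lemma~\ref{lem:cancel}, with $p=\Psi_r$ and $\rho=r$, yields
\[
\Bigl\|\sum_{j=0}^k\frac1{j!}\,G_{0,0}^j[F,\Psi_r]-F\Bigr\|_{k,\Hi}\leq C\omega_F(r).
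\]
Adding \eqref{eq:limit} with $L=0$, we get $\|F^{[r]}-F\|_{k,\Hi}\leq C\,\Omega_F(r)$. By Proposition~\ref{prop:moulis}, the constant depends only on $k$. We let $r\to0$ and apply Lemma~\ref{lem:patch}(iii).
\end{proof}

\section{Analytic approximation of mappings}\label{sec:mappings}

It remains to pass from $\E(U)$ to analytic mappings. We follow Whitney's scheme of successive Gaussian corrections \cite[Lemma~6]{W34}, applied to the coefficients in \eqref{eq:elementary}. Finite unions of balls take the place of compact sets. The use of the polynomial $\|x\|^2$ for localization goes back to Kurzweil \cite{Kurzweil}.

\begin{proposition}\label{prop:analytic}
Let $g\in\E(U)$ and let $\eps$ be a gauge on $U$. There is an analytic mapping $h:U\to Y$ such that $\|D^j(g-h)(x)\|<\eps(x)$ whenever $x\in U$ and $j\leq1/\eps(x)$.
\end{proposition}

\begin{proof}
Choose balls as in \eqref{eq:balls} such that, on each $B(a_m,3\rho_m)$, the mapping $g$ coincides with an elementary mapping and $\eps$ has a positive infimum. When $a_m\in\Hi_d$, the affine function
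\[
\ell_m(\xi,t)=t-2\langle\xi,a_m\rangle+\|a_m\|^2\qquad\text{on }\Hi_d\times\R
\]
satisfies $\ell_m(\lambda_d(x))=\|x-a_m\|^2$.

\paragraph{Step 1: An exhaustion.} For $n\geq1$, put $s_n=2-1/n$. Let $\vartheta_n\in\C^\infty(\R,[0,1])$ equal $1$ on $(-\infty,s_n]$ and vanish on a neighborhood of $[s_{n+1},\infty)$. Define
\[
W_n=\bigcup_{m\leq n}\{x:\|x-a_m\|^2<s_n\rho_m^2\},\qquad
\beta_n(x)=1-\prod_{m\leq n}\Bigl(1-\vartheta_n\bigl(\|x-a_m\|^2/\rho_m^2\bigr)\Bigr),
\]
with $W_n=\emptyset$ and $\beta_n=0$ for $n\leq0$. The sets $W_n$ are open and bounded, and they increase to $U$. We have $\beta_n=1$ on $W_n$, and $\beta_n=0$ near each point outside $W_{n+1}$. Thus $\psi_n=\beta_n(1-\beta_{n-2})$ vanishes on $W_{n-2}$ and equals $1$ near each point of $W_n\setminus W_{n-1}$. Put $\eps_n=\inf_{W_n}\eps>0$ and $k_n=\lceil1/\eps_n\rceil$.

\paragraph{Step 2: The corrections.} We construct elementary mappings $h_n$ recursively, and write $u_n=g-h_1-\dots-h_n$, with $u_0=g$. Suppose that $h_1,\dots,h_{n-1}$ have been chosen. With $b_m=\vartheta_n(\|\cdot-a_m\|^2/\rho_m^2)$, we have $\beta_n=\sum_{m\leq n}b_m\prod_{i<m}(1-b_i)$. The $m$th term is supported in a ball on which $u_{n-1}$ is elementary. Hence $\beta_nu_{n-1}$, extended by zero, is elementary and has bounded support.

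Write it in the form \eqref{eq:elementary}, with an index $d$ such that $a_1,\dots,a_n\in\Hi_d$. Multiplying by a cutoff function on $\Hi_d\times\R$, we may take the coefficients to have compact support. Multiplying them by $\prod_{m\leq n-2}(1-\vartheta_{n-2}(\ell_m/\rho_m^2))$, we obtain a representation
\[
\psi_n(x)u_{n-1}(x)=\sum_jA_j(\lambda_d(x))x^j
\]
in which all the $A_j$ are supported in a compact set $\Sigma_n$ with
\begin{equation}\label{eq:support}
\Sigma_n\subset\{\ell_m\geq\rho_m^2\}\qquad\text{for all }m\leq n-2 .
\end{equation}
For $\kappa>0$, define
\[
h_n(z)=\sum_j\Bigl(\frac\kappa\pi\Bigr)^{(d+1)/2}\int_{\Sigma_n}\exp\bigl(-\kappa(\lambda_d(z)-\zeta)^2\bigr)A_j(\zeta)z^j\,d\zeta .
\]
Here $\lambda_d$, the square of a vector, and $A_j(\zeta)$ are extended to the complexifications as polynomials. Thus $h_n$ is entire, and its restriction to $\Hi$ is elementary.

As $\kappa\to\infty$, the Gaussian convolutions of $A_j$ converge uniformly to $A_j$, and so do their derivatives. Hence $\eta_n=h_n-\psi_nu_{n-1}$ tends to zero with all its derivatives, uniformly on bounded subsets of $\Hi$. We choose $\kappa$ so large that
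\begin{equation}\label{eq:errors}
\|\eta_n\|_{k_n,W_n}\leq2^{-n-2}\eps_n,\qquad \|(1-\psi_{n+1})\eta_n\|_{k_n,W_n}\leq\eps_n/4,
\end{equation}
and also so large that $\|h_n(z)\|\leq2^{-n}$ at every complex point $z$ with
\begin{equation}\label{eq:complex}
\|z\|\leq n,\qquad \dist(\operatorname{Re}\lambda_d(z),\Sigma_n)^2-\|\operatorname{Im}\lambda_d(z)\|^2\geq1/n .
\end{equation}
The latter is possible because, at such points, $\|h_n(z)\|$ is bounded by $\kappa^{(d+1)/2}e^{-\kappa/n}$ times a constant independent of $z$ and $\kappa$.

\paragraph{Step 3: The sum $h=\sum_nh_n$ is analytic.} Let $x\in B(a_m,\rho_m)$, and define $c>0$ by
\[
3c=\frac{\rho_m^2-\|x-a_m\|^2}{(1+4\|a_m\|^2)^{1/2}} .
\]
By \eqref{eq:support}, $\dist(\lambda_d(x),\Sigma_n)\geq3c$ for all $n\geq m+2$, where $d=d(n)$. Since
\[
\|\lambda_d(z)-\lambda_d(x)\|\leq\|z-x\|(1+\|z\|+\|x\|),
\]
there is a complex ball about $x$ on which $\|\lambda_d(z)-\lambda_d(x)\|\leq c$ for every $d$. On this ball the difference in \eqref{eq:complex} is at least $3c^2$, so \eqref{eq:complex} holds there for all large $n$. The series therefore converges uniformly on the ball, and its sum is holomorphic.

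\paragraph{Step 4: The error.} By construction, $u_n=(1-\psi_n)u_{n-1}-\eta_n$. Let $x\in W_n\setminus W_{n-1}$. Near $x$ we have $\psi_n=1$, and $\psi_m=0$ for all $m\geq n+2$. It follows that, near $x$,
\[
g-h=-(1-\psi_{n+1})\eta_n-\sum_{m>n}\eta_m .
\]
For $m>n$ we have $W_m\supset W_n$, $k_m\geq k_n$ and $\eps_m\leq\eps_n$. Thus \eqref{eq:errors} gives $|g-h|_{k_n}(x)<\eps_n\leq\eps(x)$, and $k_n\geq1/\eps(x)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $U$ be an open subset of the separable Hilbert space $\Hi$, let $Y$ be a Banach space, and let $\eps:U\to(0,\infty)$ be continuous.
\begin{enumerate}
\item If $k\geq1$ and $f:U\to Y$ is of class $\C^{k,*}$, in particular if $D^kf$ is locally H\"older, then there is an analytic mapping $g:U\to Y$ with
\[
\|D^jf(x)-D^jg(x)\|<\eps(x)\qquad\text{for all }x\in U\text{ and }0\leq j\leq k .
\]
\item If $f:U\to Y$ is of class $\C^\infty$, then there is an analytic mapping $g:U\to Y$ with
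\[
\|D^jf(x)-D^jg(x)\|<\eps(x)\qquad\text{for all }x\in U\text{ and }0\leq j\leq1/\eps(x).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), $f\in\A^k(U)$ by Proposition~\ref{prop:approximable}. Apply Lemma~\ref{lem:patch}(i) and then Proposition~\ref{prop:analytic}, both with the gauge $\min\{\eps/2,1/k\}$. In case (ii), $f\in\A^k(U)$ for every $k$. Apply Lemma~\ref{lem:patch}(ii) and Proposition~\ref{prop:analytic} with the gauge $\eps/2$.
\end{proof}

\section{Analytic approximation of submanifolds}\label{sec:manifolds}

As is classical in finite dimensions, we describe a submanifold as the zero set of a section of an analytic vector bundle, and then approximate the section. For infinite codimension, this uses Theorem~\ref{thm:main} with an infinite-dimensional target.

\begin{lemma}\label{lem:section}
Let $M\subset\Hi$ be a closed $\C^{k,*}$-submanifold. There are an open set $U\supset M$, a $\C^{k,*}$ mapping $\Phi:U\to\Hi$, and an analytic mapping $\Pi:U\to\Li(\Hi)$ whose values are orthogonal projections, such that $\sigma(x)=\Pi(x)\Phi(x)$ satisfies
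\begin{equation}\label{eq:section}
\sigma^{-1}(0)=M,\qquad \|\Pi(x)D\sigma(x)-\Pi(x)\|<\tfrac14\quad\text{for all }x\in U.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in M$, let $\nu(x)$ be the orthogonal projection onto the normal space. Given $a\in M$ and the graph representation $\theta$ at $a$, put
\[
\Phi_a(x)=\pi_{Z^\perp}(x-a)-\theta(\pi_Z(x-a)).
\]
For $x\in M$ near $a$ we have $\nu(x)=B^*(BB^*)^{-1}B$, where $B=D\Phi_a(x)\in\Li(\Hi,Z^\perp)$. Thus $\nu$ is continuous in norm, and $D\Phi_a(a)=\nu(a)$. On a small ball about $a$, we therefore have $\Phi_a=0$ and $\|D\Phi_a-\nu\|<1/20$ at the points of $M$. Gluing the $\Phi_a$ by a smooth partition of unity, we obtain a $\C^{k,*}$ mapping $\Phi$ on a neighborhood of $M$ with
\[
\Phi=0\quad\text{and}\quad\|D\Phi-\nu\|<\tfrac1{20}\qquad\text{on }M.
\]
The derivatives of the partition do not contribute, because each $\Phi_a$ vanishes on $M$.

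Theorem~\ref{thm:main} gives an analytic $\Phi_1$ with $\|D\Phi_1-D\Phi\|<1/20$. The self-adjoint operator $S=\frac12(D\Phi_1+D\Phi_1^*)$ depends analytically on $x$, and $\|S-\nu\|<1/10$ on $M$. On a neighborhood of $M$, the spectrum of $S$ is then within $1/10$ of $\{0,1\}$. There the spectral projection
\[
\Pi(x)=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-S(x))^{-1}\,d\zeta
\]
is orthogonal and analytic in $x$, and $\|\Pi-S\|\leq1/10$. On $M$ we get $\|\Pi-\nu\|<1/5$, $\|\Pi-D\Phi\|<1/4$ and $D\sigma=\Pi D\Phi$. So the inequality in \eqref{eq:section} holds on $M$, and hence near $M$.

Let $a\in M$. By that inequality, $D\sigma(a)$ maps onto $\rg\Pi(a)$. It vanishes on the tangent space of $M$, and it is injective on the normal space because $\|D\sigma(a)-\nu(a)\|<1$. By the Implicit Function Theorem, the zero set of $\Pi(a)\sigma$ near $a$ is a graph over the tangent space. It contains $M$, which is also such a graph, so the two coincide near $a$. Thus $\sigma^{-1}(0)=M$ after shrinking $U$.
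\end{proof}

\begin{theorem}\label{thm:manifold}
Let $k\geq1$, let $M\subset\Hi$ be a closed $\C^{k,*}$-submanifold, and let $\eps$ be a gauge on $\Hi$. There is a $\C^k$-diffeomorphism $h:\Hi\to\Hi$ such that $|h-\id|_k<\eps$ and $h(M)$ is an analytic submanifold.
\end{theorem}

\begin{proof}
Take $U$, $\Phi$, $\Pi$ and $\sigma$ from Lemma~\ref{lem:section}. Since $M$ is closed, there is $b\in\C^\infty(\Hi,[0,1])$, supported in $U$ and equal to $1$ on an open set $W\supset M$. By the Leibniz rule, there is a gauge $\eps'$ on $U$ such that $|v|_k<\eps'$ implies $|bv|_k<\min\{\eps,1/2\}$.

Let $\xi\in\C^k(U,\Hi)$, to be chosen below, and put $\tilde\sigma=\Pi(\Phi+\xi)$. We shall solve for $v=v(x)$ the equation
\begin{equation}\label{eq:implicit}
\Lambda(x,v):=\Pi(x)\bigl(\tilde\sigma(x+v)-\sigma(x)\bigr)+(\id-\Pi(x))v=0 .
\end{equation}
The derivatives of $\Lambda$ of order at most $k$ at $(x,v)$ are continuous functions of $x$, $v$ and $J=(D^j\xi(x+v))_{j\leq k}$. When $v=0$ and $J=0$, we have $\|D_v\Lambda-\id\|<1/4$ by \eqref{eq:section}. Wherever $D_v\Lambda$ is invertible, implicit differentiation expresses the derivatives $D^jv(x)$ of a solution, for $1\leq j\leq k$, as continuous functions $\mathcal J_j(x,v,J)$. These functions vanish when $v=0$ and $J=0$, because $v\equiv0$ is a solution for $\xi\equiv0$.

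Let $O$ be the set of triples $(x,v,J)$ with $x,x+v\in U$ and
\[
\|\Pi(x+v)-\Pi(x)\|<1,\quad \|D_v\Lambda-\id\|<\tfrac12,\quad \|v\|<\eps'(x),\quad \max_j\|\mathcal J_j\|<\eps'(x).
\]
It is open and contains $U\times\{(0,0)\}$. Using the maximum norm on triples, put
\[
\rho(x)=\tfrac12\min\bigl\{1,\dist((x,0,0),O^c)\bigr\}.
\]
This is a $\frac12$-Lipschitz gauge on $U$. By Theorem~\ref{thm:main}, we can choose $\xi$ such that $\Phi+\xi$ is analytic and $|\xi|_k<\rho/3$. Then $\tilde\sigma$ is analytic.

If $\|v\|\leq\rho(x)$, then $x+v\in U$ and $|\xi|_k(x+v)<\rho(x)/2$, so the corresponding triple lies in $O$. Thus $v\mapsto v-\Lambda(x,v)$ is $\frac12$-Lipschitz on the closed ball of radius $\rho(x)$, and its value at $0$ has norm less than $\rho(x)/3$. Hence \eqref{eq:implicit} has a unique solution $v(x)$ in this ball, and $\|v(x)\|<\frac23\rho(x)$. By uniqueness and the Implicit Function Theorem, $v$ is $\C^k$. By the definition of $O$, we have $|v|_k<\eps'$.

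Put $h=\id+bv$. Since $\|D(bv)\|<1/2$ on $\Hi$, this is a $\C^k$-diffeomorphism, and $|h-\id|_k<\eps$. Applying $\Pi(x)$ to \eqref{eq:implicit} gives
\begin{equation}\label{eq:conjugation}
\Pi(x)\tilde\sigma(h(x))=\sigma(x),\qquad x\in W.
\end{equation}
The projection $\Pi(x)$ is injective on $\rg\Pi(h(x))$, because $\|\Pi(h(x))-\Pi(x)\|<1$. Hence $h(M)$ is the zero set of $\tilde\sigma$ in the open set $h(W)$.

Fix $a\in M$. For the same reason, $h(M)$ coincides near $h(a)$ with the zero set of the analytic mapping $\Pi(a)\tilde\sigma$, which takes values in $\rg\Pi(a)$. Differentiating \eqref{eq:conjugation} at $a$ gives $\Pi(a)D\tilde\sigma(h(a))Dh(a)=D\sigma(a)$, and this operator maps onto $\rg\Pi(a)$. The analytic Implicit Function Theorem shows that $h(M)$ is an analytic submanifold near $h(a)$.
\end{proof}

We can now return to distance functions.

\begin{corollary}\label{cor:distance}
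Let $k\geq2$, and let $M\subset\Hi$ be a nonempty closed set such that $d_M^2$ is $\C^k$ near $M$. For every gauge $\eps$ on $\Hi$, there is a $\C^{k-1}$-diffeomorphism $h$ of $\Hi$ such that $|h-\id|_{k-1}<\eps$ and $d_{h(M)}^2$ is analytic near $h(M)$. The order $k-1$ cannot be replaced by $k$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:salas}, $M$ is a $\C^{k-1,*}$-submanifold. Theorem~\ref{thm:manifold} provides $h$ such that $M'=h(M)$ is an analytic submanifold.

Let $\theta$ be an analytic graph representation of $M'$ at a point, which we take to be $0$. By Theorem~\ref{thm:salas}, $d_{M'}^2$ is $\C^2$ near $0$, so the metric projection $P_{M'}$ is well defined and continuous there. For $x$ near $0$, write $P_{M'}(x)=z+\theta(z)$ and $w=\pi_{Z^\perp}(x-P_{M'}(x))$. As in \cite{PR} and \cite[Proposition~3.2]{Salas}, the normality of $x-P_{M'}(x)$ gives
\[
x=z+\theta(z)+w-D\theta(z)^*w .
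\]
The right-hand side is analytic in $(z,w)$, with invertible derivative at the origin. Hence $z$ depends analytically on $x$, and so does $d_{M'}^2(x)=\|x-z-\theta(z)\|^2$.

Finally, a set whose squared distance function is analytic near it is a $\C^k$-submanifold, by Theorem~\ref{thm:salas} applied with $k+1$. So is its image under any $\C^k$-diffeomorphism. The curve in Theorem~\ref{thm:salas} therefore shows that the order $k$ is impossible.
\end{proof}

\section{A convex counterexample}\label{sec:convex}

In finite dimensions, every convex function is a uniform limit of analytic convex functions \cite{Azagra}. Azagra asked in the same paper whether, on the separable Hilbert space, convex functions that are bounded on bounded sets can be uniformly approximated by $\C^2$ convex functions. Azagra and Mudarra \cite[Open Problem~1.4]{AM} posed the question for Lipschitz convex functions. The answer is negative, so the approximations of Theorem~\ref{thm:main} cannot be required to preserve convexity. The example is the distance to the cone used by Wells \cite{Wells}, and the construction of a path by maximal steps is in the spirit of \cite{Kurzweil,BF}.

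\begin{proposition}\label{prop:convex}
Let $Q=\{x\in\Hi:x_i\leq0\text{ for all }i\}$. There is no convex function $g\in\C^2(\Hi,\R)$ such that $g-d_Q$ is bounded.
\end{proposition}

\begin{proof}
Suppose that $|g-d_Q|\leq K$, and write $\partial_i$ for the derivative along $e_i$. The convex function $t\mapsto g(x-te_i)$ is bounded above on $[0,\infty)$, so it is nonincreasing. Hence $\partial_ig\geq0$ everywhere.

Fix $\eta>0$. Call $t\in(0,1]$ \emph{admissible} at $x$ if $\|D^2g(y)-D^2g(x)\|\leq\eta$ whenever $\|y-x\|\leq t$. For such $t$,
\[
0\leq\partial_ig(x-te_i)\leq\partial_ig(x)-t\,\partial_i^2g(x)+\eta t,
\]
and therefore
\[
g(x+te_i)\leq g(x)+t\,\partial_ig(x)+\tfrac{t^2}2\bigl(\partial_i^2g(x)+\eta\bigr)\leq g(x)+\tfrac32t\,\partial_ig(x)+\eta t^2 .
\]
Since $\partial_ig(x)\to0$ as $i\to\infty$, we get $g(x+te_i)\leq g(x)+2\eta t^2$ for all large $i$.

Starting from $y_0=0$, define $y_{n+1}=y_n+t_ne_{i_n}$ as follows. The number $t_n$ is admissible at $y_n$ and is at least half of the supremum of the admissible values. The indices $i_n$ increase strictly and are so large that $g(y_{n+1})\leq g(y_n)+2\eta t_n^2$. Then
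\[
g(y_n)\leq g(0)+2\eta\|y_n\|^2,\qquad d_Q(y_n)=\|y_n\| .
\]
If $\sum t_n^2$ were finite, then $(y_n)$ would converge. By continuity of $D^2g$ at the limit, a fixed $t>0$ would be admissible at $y_n$ for all large $n$, contradicting $t_n\to0$. Thus $\|y_n\|\to\infty$, and some $n$ satisfies $2K+1\leq\|y_n\|\leq2K+2$. For this $n$,
\[
K+1\leq g(y_n)\leq K+2\eta(2K+2)^2,
\]
which is false if $\eta$ is small enough.
\end{proof}

The same conclusion holds for the Moreau envelopes of $d_Q$. They are at bounded distance from $d_Q$ and have Lipschitz gradient, so they satisfy the hypothesis of Theorem~\ref{thm:main} with $k=1$.

\section{Conclusions}\label{sec:conclusions}

Table~\ref{tab:summary} places the results next to those of Kurzweil and Moulis. The distance function plays the same role as in Euclidean space: sets with analytic squared distance are dense among sets with $\C^k$ squared distance. The order of approximation is $k-1$ instead of $k$, and this drop is forced by the splitting found in \cite{Salas}.

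\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
Given object & Order & Approximating object & Reference\\
\midrule
continuous mapping & $0$ & analytic mapping & \cite{Kurzweil}\\
$\C^{2k-1}$ mapping & $k$ & $\C^\infty$ mapping & \cite{Moulis}\\
$\C^{k,*}$ mapping & $k$ & analytic mapping & Theorem~\ref{thm:main}(i)\\
$\C^\infty$ mapping & all & analytic mapping & Theorem~\ref{thm:main}(ii)\\
$\C^{k,*}$-submanifold & $k$ & analytic submanifold & Theorem~\ref{thm:manifold}\\
set with $d_M^2\in\C^k$ & $k-1$ (optimal) & set with $d_M^2$ analytic & Corollary~\ref{cor:distance}\\
\bottomrule
\end{tabular}
\caption{Approximation in the separable Hilbert space. In the last row, $k\geq2$ and the regularity is required near the set.}
\label{tab:summary}
\end{table}

Condition \eqref{eq:dini} is what makes the contributions of the dyadic pieces summable in Lemma~\ref{lem:limit}. We do not claim that it is optimal; for $k=1$, the theorem of Moulis gives smooth approximation without it. Theorem~\ref{thm:main} does show that, in the topology defined by \eqref{eq:fine}, the classes of $\C^{k,*}$ mappings, of $\C^\infty$ mappings and of analytic mappings have the same closure.

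\end{document}
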